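\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

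\title{Syzygies of adjoint bundles on simply connected surfaces,
Reider-type criteria and pencils of genus two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether Green's property $N_p$ for an adjoint bundle $K_X+A$ on a surface
follows from the numerical conditions of Reider and Beltrametti--Sommese.
We show that it does not, for any $p$, even if the surface is rational and $A^2$ is
arbitrarily large.
More precisely, one explicit rational surface carries, for each $p\ge 0$, ample
divisors $L$ of unbounded volume such that $K_X+(p+3)L$ is $(p+1)$-very ample but
fails $N_p$.
We also show that Mukai's conjecture is false for simply connected surfaces:
on one such surface $K_X+5L$ fails $N_1$.
The counterexample to that conjecture found recently by Caucci and Park is irregular.
Both results come from negative quotients of the bundles of syzygies along a pencil of
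curves of genus two.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}
syzygies, property $N_p$, adjoint bundles, Mukai's conjecture, Reider's theorem,
rational surfaces, genus two fibrations.}

\section{Introduction}\label{sec_intro}

All varieties below are complex and projective, and surfaces are smooth unless we say
otherwise.
On a smooth curve $C$ the bundle $K_C+A$ satisfies property $N_p$ as soon as
$\deg A\ge p+3$, by a theorem of Green \cite[Thm~4.a.1]{Gr}.
Two extensions to surfaces have been pursued.
One asks for a numerical criterion in the style of Reider's theorem \cite{Re}.
The other is Mukai's conjecture on multiples of an ample divisor.
We show that the expected criterion fails for every $p$ on a rational surface, see
Theorem~\ref{thm_rational}, and that Mukai's conjecture fails on a simply connected
surface, see Theorem~\ref{thm_mukai}.

\subsection{Reider-type criteria and rational surfaces}

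Here is our main result. The terminology is recalled after the statement.

\begin{thm}\label{thm_rational}
Let $X$ be the double cover of $\PP^1\times\PP^1$ with affine equation
\[
   y^2=(x^6+1)+t^2(x^6+2x^2+2),
\]
and let $F$ be a fibre of the projection to the $t$-line.
Then $X$ is a smooth rational surface.
For all integers $p\ge0$ and $\ell\ge2$ there is an ample divisor $L$ on $X$ such that:
\begin{enumerate}
\item $L^2\ge \ell$, $L\cdot F=1$, and $L\cdot\Sigma\ge \ell$ for every irreducible
      curve $\Sigma$ which is not a fibre;
\item $M:=K_X+(p+3)L$ is $(p+1)$-very ample;
\item $\dim K_{p,2}(X,M)\ge \ell$. In particular, $M$ does not satisfy $N_p$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec_rational}.

For a line bundle $M$ on $X$ put $H=H^0(X,M)$.
The \emph{Koszul cohomology group} $K_{p,q}(X,M)$ is the middle homology of
\[
  \Lambda^{p+1}H\otimes H^0(M^{q-1})\to\Lambda^{p}H\otimes H^0(M^{q})
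  \to\Lambda^{p-1}H\otimes H^0(M^{q+1}).
\]
A very ample $M$ has \emph{property $N_p$} if $K_{i,q}(X,M)=0$ for all $i\le p$ and
$q\ge2$.
Thus $N_0$ is projective normality, and $N_1$ says in addition that the ideal of $X$ is
generated by quadrics.
The bundle $M$ is \emph{$k$-very ample} if every subscheme of length $k+1$ imposes
independent conditions on $H$.
We do not distinguish between divisors and their line bundles.

By the theorems of Reider \cite{Re} and Beltrametti--Sommese \cite{BS} and the Hodge
index theorem, $K_X+A$ is $(p+1)$-very ample whenever $A^2>(p+3)^2$ and
$A\cdot\Sigma\ge p+3$ for all curves $\Sigma$.
Gallego and Purnaprajna \cite[Introduction]{GP} asked whether $N_p$ is also governed
by numerical conditions of Reider's kind.
If we keep the condition on curves and allow any bound on the volume, the problem
takes the following form.

\begin{question}\label{q_reider}
Fix $p\ge0$. Let $X$ be a surface with $H^1(\cO_X)=0$, and let $A$ be an ample divisor
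with $A\cdot\Sigma\ge p+3$ for all curves $\Sigma\subset X$.
Does $K_X+A$ satisfy $N_p$ if $A^2$ is large enough?
\end{question}

A Reider-type theorem for $N_p$ holds on anticanonical rational surfaces
\cite[Thm~1.24]{GP}.
The analogue of Question~\ref{q_reider} has a positive answer on abelian surfaces,
where $A^2\ge5(p+2)^2$ suffices \cite{KL}.
See \cite{AKL} for other surfaces with numerically trivial canonical class.
Taking $A=(p+3)L$ in Theorem~\ref{thm_rational} we obtain:

\begin{cor}\label{cor_reider}
The answer to Question~\ref{q_reider} is negative for every $p\ge0$.
This remains so if $X$ is required to be rational, and the bound on $A^2$ is allowed to
depend on both $X$ and $p$.
\end{cor}

\subsection{Mukai's conjecture and simply connected surfaces}

Mukai's conjecture predicts that $K_X+(p+4)L$ satisfies $N_p$ for every ample divisor
$L$ on a surface $X$.
It is true if $L$ is very ample \cite{EL}, or ample and base point free \cite{BaL}.
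Caucci and Park \cite{CP} have recently disproved it on a product $C\times E$ of a
curve of genus two and an elliptic curve.
We show that it cannot be rescued by assuming that $X$ is regular, or even simply
connected.

\begin{thm}\label{thm_mukai}
Let $X$ be the blow-up of the surface
\[
   \{y^2=x^5+t_1^{10}-t_0^{10}\}\subset\PP(1,1,2,5)
\]
at the point $t_0=t_1=0$.
Then $X$ is smooth and simply connected.
There are ample divisors $L$ on $X$, with $L^2$ arbitrarily large, such that $K_X+5L$
does not satisfy $N_1$.
\end{thm}

The proof is in Section~\ref{sec_mukai}.

\begin{rem}
The closest earlier work is \cite{CP}, and two ideas used below come from there.
The first is to let a line bundle on a curve of genus two move rapidly in the Picard
variety, while its class on the surface stays near the boundary of the nef cone.
The second is to exploit an additional N\'eron--Severi class on the Jacobian.
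In \cite{CP} the bundle $K+5L$ fails even $N_0$.
Hence \cite[Lem.~3.1]{CP} answers the version of Question~\ref{q_reider} for irregular
surfaces when $p\le2$.
Variants of general type, and variants where $N_0$ holds and $N_1$ fails, are announced
in \cite[Rem.~2.12]{CP}.
We know of no earlier negative answer on a regular surface, nor on any surface for
$p\ge3$.
\end{rem}

\subsection*{Overview}

In Section~\ref{sec_koszul} we bound the Koszul cohomology of a fibred surface from
below by the cohomology of a vector bundle on the base.
In Section~\ref{sec_ample} we construct ample divisors close to the boundary of the
positive cone, and we compute the degree of that vector bundle.
This is enough to prove Theorem~\ref{thm_rational} in Section~\ref{sec_rational}.
Theorem~\ref{thm_mukai} needs a destabilising quotient in addition.
We find it on a Jacobian in Section~\ref{sec_jacobian} and transfer it to the surface
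in Section~\ref{sec_mukai}.
In Section~\ref{sec_bounds} we say which cases of Mukai's conjecture we do not settle.

\section{Koszul bundles of a family of curves}\label{sec_koszul}

We need Green's theorem also on singular fibres.
The proof in \cite[\S1.4]{La} applies to them, and we recall it.

\begin{lemma}\label{lem_green}
Let $C$ be an integral curve of arithmetic genus $2$, and let $M$ be a line bundle of
degree $d+2$ on $C$, where $d\ge3$.
Let $\cS_C$ be the kernel of $H^0(M)\otimes\cO_C\to M$.
Then
\[
   H^1(C,\Lambda^j\cS_C\otimes M^k)=0\qquad\text{for } 0\le j\le d-2,\ k\ge1.
\]
\end{lemma}

\begin{proof}
The bundle $M$ embeds $C$ in $\PP^d$.
Choose general points $x_1,\dots,x_{d-1}\in C$.
By the general position theorem $M(-\sum x_i)$ is a base point free pencil.
This gives an exact sequence
\[
  0\to M^{-1}\bigl(\textstyle\sum x_i\bigr)\to\cS_C\to
  \textstyle\bigoplus_i\cO_C(-x_i)\to0.
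\]
So $\Lambda^j\cS_C\otimes M^k$ is filtered by line bundles $M^k(-Z)$ and
$M^{k-1}(Z')$, where $Z$ consists of $j$ general points and $Z'$ of $d-j\ge2$ general
points.
All these line bundles are non-special.
\end{proof}

Let $\pi\colon\mathcal{C}\to T$ be a flat projective family of integral curves of
arithmetic genus $2$ over a smooth variety.
Let $M$ be a line bundle on $\mathcal{C}$ of degree $d+2\ge5$ on the fibres, and put
$\cR_k:=\pi_*M^k$.
Then $\cR_0=\cO_T$, and for $k\ge1$ the sheaf $\cR_k$ is a vector bundle of rank
$k(d+2)-1$.
For $1\le j\le d-2$ consider the Koszul complex
\begin{equation}\label{eq_strand}
  0\to\Lambda^{j+1}\cR_1\to\Lambda^j\cR_1\otimes\cR_1\to
  \Lambda^{j-1}\cR_1\otimes\cR_2\to\dots\to\cR_{j+1}\to0.
\end{equation}
On a fibre $C$, its homology at the term involving $\cR_k$ with $k\ge2$ embeds in
$H^1(\Lambda^{j+2-k}\cS_C\otimes M^{k-1})$, which is zero by Lemma~\ref{lem_green}.
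Therefore \eqref{eq_strand} has homology only at $\Lambda^j\cR_1\otimes\cR_1$.
This homology is a vector bundle $\cK_j$ on $T$, and its formation commutes with base
change.
We call it the \emph{$j$-th Koszul bundle} of $M$.

From now on, a \emph{genus two pencil} is a morphism $\pi\colon X\to\PP^1$ from a
surface, all of whose fibres are integral curves of arithmetic genus $2$.
We write $F$ for the class of a fibre, so that $K_X\cdot F=2$.

\begin{prop}\label{prop_lower_bound}
Let $\pi\colon X\to\PP^1$ be a genus two pencil.
Let $A$ be a divisor such that $A-F$ is ample and $d:=A\cdot F\ge p+3$, and put
$M=K_X+A$.
Then
\[
   \dim K_{p,2}(X,M)\ \ge\ h^1(\PP^1,\cK_{p+1}).
\]
\end{prop}

\begin{proof}
Kodaira vanishing gives $H^1(M)=H^1(M-F)=0$.
Hence $\cR_1$ and $M$ are globally generated.
Let $\cS$, $\cS_\pi$ and $\cS'$ be the kernels of the surjections
\[
  H^0(M)\otimes\cO_X\to M,\qquad \pi^*\cR_1\to M,\qquad
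  H^0(M)\otimes\cO_{\PP^1}\to\cR_1 .
\]
They fit in an exact sequence $0\to\pi^*\cS'\to\cS\to\cS_\pi\to0$.
Since $H^1(M)=0$, the standard description of Koszul cohomology \cite[\S1.3]{La} reads
\[
   K_{p,2}(X,M)=H^1(X,\Lambda^{p+1}\cS\otimes M).
\]
This group contains $H^1(\PP^1,\pi_*(\Lambda^{p+1}\cS\otimes M))$.

The kernel of the surjection
$\Lambda^{p+1}\cS\otimes M\to\Lambda^{p+1}\cS_\pi\otimes M$ is filtered by the bundles
$\pi^*\Lambda^i\cS'\otimes\Lambda^{p+1-i}\cS_\pi\otimes M$ with $i\ge1$.
By Lemma~\ref{lem_green} the functor $R^1\pi_*$ vanishes on them.
So $\pi_*(\Lambda^{p+1}\cS\otimes M)$ surjects onto
\[
  \pi_*(\Lambda^{p+1}\cS_\pi\otimes M)
  =\ker\bigl(\Lambda^{p+1}\cR_1\otimes\cR_1\to\Lambda^{p}\cR_1\otimes\cR_2\bigr),
\]
and hence onto $\cK_{p+1}$.
On a curve, a surjection of sheaves induces a surjection on $H^1$.
\end{proof}

\section{Ample divisors near the boundary of the positive cone}\label{sec_ample}

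In this section we fix the following data:
\begin{itemize}
\item a genus two pencil $\pi\colon X\to\PP^1$;
\item an automorphism $\tau$ of $X$ over $\PP^1$ with $\tau^2=\mathrm{id}$, possibly
      the identity;
\item a divisor $L_0$ with $L_0\cdot F=1$;
\item a divisor $D$ whose class is $\tau$-invariant, with $D\cdot F=0$ and
      $h:=-D^2>0$.
\end{itemize}
For a real number $\gamma>0$ and an integer $a>0$ put
\begin{equation}\label{eq_L}
   L_{a,\gamma}:=L_0+aD+cF,\qquad c:=\lceil\gamma a^2\rceil .
\end{equation}
We let $a$ tend to infinity. Constants implied by $O(\cdot)$ may depend on everything
except $a$.
Since $L_{a,\gamma}^2=(2\gamma-h)a^2+O(a)$, ampleness for large $a$ forces
$\gamma\ge h/2$.
The following condition ensures that this bound is the true threshold.
\begin{itemize}
\item[$(\ast)$] There is a constant $\kappa$ such that for every irreducible curve
$\Sigma\subset X$ the divisor $\overline\Sigma=\Sigma+\tau\Sigma$ satisfies
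$\overline\Sigma{}^2\ge-\kappa\,(\overline\Sigma\cdot F)^2$.
\end{itemize}
Deducing nefness from a lower bound on self-intersections and the Hodge index theorem
is Vojta's argument for the square of a curve \cite[\S1]{Vo}.

\begin{prop}\label{prop_ample}
Assume $(\ast)$. Let $\gamma>h/2$ and let $\ell$ be an integer.
Then $L_{a,\gamma}-\ell F$ is ample for all sufficiently large $a$.
\end{prop}

\begin{proof}
We first show that a $\tau$-invariant $\QQ$-class $N$ with $N\cdot F=1$ and
$N^2\ge\kappa$ is nef.
Let $\Sigma$ be an irreducible curve other than a fibre, and put
$S=\overline\Sigma/(\overline\Sigma\cdot F)$.
Then $(N-S)\cdot F=0$, so $(N-S)^2\le0$ by the Hodge index theorem.
Thus $2N\cdot S\ge N^2+S^2\ge0$.
By the invariance of $N$ this means $N\cdot\Sigma\ge0$.

Now choose a rational $\lambda\in(0,1)$ with $h/(2\lambda)<\gamma$, and put
$N_0=(L_0+\tau L_0)/2$.
By the first step, the class
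\[
   N=N_0+\frac a\lambda D+c_1F
\]
is nef for a suitable rational number $c_1=ha^2/(2\lambda^2)+O(a)$.
The class $L_0-\lambda N_0$ has positive degree on the fibres, and these are
irreducible.
So $L_0-\lambda N_0+c_2F$ is ample for some $c_2$ independent of $a$.
Adding $\lambda N$ to it, we see that $L_0+aD+(\lambda c_1+c_2)F$ is ample.
Finally, $\lambda c_1+c_2=ha^2/(2\lambda)+O(a)\le c-\ell$ for large $a$, and $F$ is nef.
\end{proof}

\begin{prop}\label{prop_degree}
Let $d\ge3$ and $1\le j\le d-2$.
The $j$-th Koszul bundle of $M=K_X+dL_{a,\gamma}$ has rank $r_j$ and degree
\[
   \deg\cK_j=d\Bigl((j+1)\,r_j\,\gamma-d\,n_j\,\frac h2\Bigr)a^2+O(a),
\]
where
\begin{align*}
   r_j&=(d-1)\binom{d-1}{j}-\binom{d-1}{j+1}-2\binom{d-1}{j-1},\\
   n_j&=(d-2)\binom{d-2}{j-1}-2\binom{d-2}{j-2}.
\end{align*}
In particular, $r_{d-2}=n_{d-2}=d-2$.
\end{prop}

\begin{proof}
Put $\vartheta=d^2a^2h/2$ and $M'=M-dcF=K_X+dL_0+daD$.
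We mark the bundles attached to $M'$ with a prime.
Then $\cK_j=\cK_j'\otimes\cO_{\PP^1}((j+1)dc)$.
So it suffices to show that $\cK'_j$ has rank $r_j$ and degree $-n_j\vartheta+O(a)$.

We have $M'^2=-2\vartheta+O(a)$ and $M'\cdot K_X=O(a)$.
Riemann--Roch on $X$ and on $\PP^1$ gives $\deg\cR'_k=-k^2\vartheta+O(a)$.
By \eqref{eq_strand}, the class $(-1)^j[\cK'_j]$ in the Grothendieck group is the
coefficient of $z^{j+1}$ in the product of
\[
   P(z)=\sum_i(-z)^i[\Lambda^i\cR'_1]\qquad\text{and}\qquad
   R(z)=\sum_kz^k[\cR'_k].
\]
The bundle $\cR'_1$ has rank $d+1$.
Up to $O(a)$ in each coefficient of the degrees, we have
\begin{align*}
  \rk P&=(1-z)^{d+1}, & \deg P&=\vartheta\,z(1-z)^{d},\\
  \rk R&=\frac{1+(d-1)z+2z^2}{(1-z)^2}, & \deg R&=-\vartheta\,\frac{z(1+z)}{(1-z)^3}.
\end{align*}
Therefore
\begin{align*}
  \rk(PR)&=(1-z)^{d-1}\bigl(1+(d-1)z+2z^2\bigr),\\
  \deg(PR)&=\vartheta\,z^2(1-z)^{d-2}(d-2+2z).
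\end{align*}
The coefficients of $z^{j+1}$ are $(-1)^jr_j$ and $-(-1)^jn_j\vartheta$, as required.
For $j=d-2$ the formulas give $r_j=(j+1)^2-1-j(j+1)=j$ and $n_j=j^2-j(j-1)=j$.
\end{proof}

\section{A bielliptic pencil on a rational surface}\label{sec_rational}

Let $X$ be the surface of Theorem~\ref{thm_rational}.
Write its equation as
\[
   y^2=g_0(x)\,t_0^2+g_1(x)\,t_1^2,\qquad g_0=x^6+1,\quad g_1=x^6+2x^2+2.
\]
Let $\pi$ be the projection to $(t_0:t_1)$, and let $\tau$ be the involution
$x\mapsto-x$.

\begin{lemma}\label{lem_rational}
The surface $X$ is smooth and rational, $\pi$ is a genus two pencil, and $(\ast)$ holds.
\end{lemma}

\begin{proof}
The polynomial $g_0g_1$ has twelve distinct roots.
So the branch curve is smooth, and so is $X$.
The projection to the $x$-line is a conic bundle, hence $X$ is rational.

A fibre of $\pi$ is the double cover of $\PP^1$ defined by a non-zero sextic
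\[
   \lambda g_0+\mu g_1=(\lambda+\mu)x^6+2\mu x^2+(\lambda+2\mu).
\]
It is integral unless this sextic is a square.
If $\lambda+\mu=0$, the sextic is $\mu(2x^2+1)$, which is not a square.
Otherwise a square root would be an odd cubic.
As there is no term $x^4$, that cubic would be a multiple of $x^3$, forcing
$\lambda=\mu=0$.

It remains to check $(\ast)$, and we may assume that $\Sigma$ is not a fibre.
Let $q\colon X\to Y_0=X/\tau$ be the quotient, and let $Y\to Y_0$ be a resolution.
The general fibre of $Y\to\PP^1$ is given by equating $y^2$ to a cubic in $x^2$, so it
has genus one.
Hence $K_Y$ is linearly equivalent to a divisor supported on fibres.
Let $\Sigma_0=q(\Sigma)$, let $\Sigma'\subset Y$ be its strict transform, and let
$n\ge1$ be its degree over $\PP^1$.
By adjunction,
\[
   \Sigma_0^2\ge\Sigma'^2\ge-2-K_Y\cdot\Sigma'\ge-\kappa' n
\]
for a constant $\kappa'>0$.
Now $\overline\Sigma$ is a positive multiple of $q^*\Sigma_0$.
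The latter has self-intersection $2\Sigma_0^2$ and degree $2n$ on $F$.
This proves $(\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rational}]
Let $G$ be the class of a fibre of the conic bundle, so $G\cdot F=2$.
The conic over $x=\sqrt{-1}$ is the pair of lines $y^2=-t_1^2$.
Let $E$ be one of them.
Then $E^2=-1$, $E\cdot F=1$ and $E\cdot G=0$.
Also $E\cdot\tau E=0$, since $\tau E$ lies in a different conic.
We apply Section~\ref{sec_ample} with
\[
   L_0=E,\qquad D=E+\tau E-G,\qquad h=2 .
\]
Put $d=p+3$, fix $\gamma$ with $1<\gamma<d/(d-1)$, and let $L=L_{a,\gamma}$ with $a$
large.

By Proposition~\ref{prop_ample} the divisor $L-\ell F$ is ample.
This gives (i).

For (ii) we use the theorem of Beltrametti and Sommese \cite{BS}.
It says that if $A$ is nef, $A^2\ge4k+5$, and $K_X+A$ is not $k$-very ample, then some
effective divisor $\Gamma$ satisfies
\[
   A\cdot\Gamma-k-1\le\Gamma^2<\tfrac12A\cdot\Gamma<k+1 .
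\]
For $A=(p+3)L$ and $k=p+1$ these inequalities force $L\cdot\Gamma=1$ and $\Gamma^2\ge1$.
As $L^2\ge2$, this contradicts the Hodge index theorem.

Finally, $p+1=d-2$, so by Proposition~\ref{prop_degree} the bundle $\cK_{p+1}$ has rank
$p+1$ and
\[
   \deg\cK_{p+1}=d\,(p+1)\bigl((d-1)\gamma-d\bigr)a^2+O(a).
\]
The coefficient of $a^2$ is negative by the choice of $\gamma$.
Proposition~\ref{prop_lower_bound} and Riemann--Roch on $\PP^1$ give
\[
   \dim K_{p,2}(X,M)\ge-\deg\cK_{p+1}-(p+1).
\]
The right side tends to infinity with $a$, which proves (iii).
\end{proof}

\section{A Koszul bundle on a Jacobian with real multiplication}\label{sec_jacobian}

Let $C$ be the smooth curve of genus two with affine equation $\eta^2=\xi^5+1$.
Its point at infinity $\infty$ is one of the Weierstrass points $w_1,\dots,w_6$.
Let $J=\Pic^0(C)$, with principal polarisation $\theta$.
We embed $C$ in $J$ by $w\mapsto w-\infty$. The image has class $\theta$.

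Let $\zeta$ be a primitive fifth root of unity.
The automorphism $\xi\mapsto\zeta\xi$ makes $\ZZ[\zeta]$ act on $J$, and the Rosati
involution is complex conjugation.
Put $\beta=1+\zeta+\zeta^{-1}$, so that $\beta^2=\beta+1$.
Each $b\in\ZZ[\beta]$ is a symmetric endomorphism, and thus defines a N\'eron--Severi
class $\theta_b$.
By \cite[\S5.2]{BL}, for $b,e\in\ZZ[\beta]$,
\begin{equation}\label{eq_NS}
   \theta\cdot\theta_b=\Tr b,\qquad \theta_b^2=2\Nm b,\qquad
   e^*\theta_b=\theta_{e^2b}.
\end{equation}
Here trace and norm are those of $\QQ(\sqrt5)/\QQ$.
In particular, $\theta\cdot\theta_\beta=1$ and $\theta_\beta^2=-2$.

Let $\cP$ be the Poincar\'e bundle on $C\times J$ which is trivial on
$\{\infty\}\times J$, and let $\cL=\cP\otimes\cO_C(7\infty)$.
This is a family as in Section~\ref{sec_koszul}, with $T=J$ and $d=5$.
We denote its direct images by $\cR^J_k$ and its second Koszul bundle by $\cK^J$.

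\begin{prop}\label{prop_quotient}
There are a line bundle $\cQ$ on $J$ of class $\theta_\beta$ and a non-zero map
$\cK^J\to\cQ$.
\end{prop}

\begin{proof}
Write $V=\cR^J_1$. By \eqref{eq_strand},
\begin{equation}\label{eq_class}
   [\cK^J]=[\Lambda^2V\otimes V]-[\Lambda^3V]-[V\otimes\cR^J_2]+[\cR^J_3].
\end{equation}
Let $\cQ$ be a symmetric line bundle of class $\theta_\beta$, and put
$\mathcal H=(\cK^J)^*\otimes\cQ$.
We show in four steps that $H^0(\mathcal H)\ne0$ for a suitable choice of $\cQ$.

\smallskip\noindent\emph{Step 1: $\chi(\mathcal H)=-1$.}
Grothendieck--Riemann--Roch gives $\ch\cR^J_k=7k-1-k^2\theta$ for $k\ge1$, see
\cite[Ch.~VIII, \S2]{ACGH}.
Newton's identities then give
\[
   \ch\Lambda^2V=15-5\theta+\tfrac12\theta^2,\qquad
   \ch\Lambda^3V=20-10\theta+2\theta^2 .
\]
By \eqref{eq_class} we get $\ch\cK^J=12-7\theta+2\theta^2$. Hence
\[
   \chi(\mathcal H)=6\,\theta_\beta^2+7\,\theta\cdot\theta_\beta+2\,\theta^2
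   =-12+7+4=-1 .
\]

\smallskip\noindent\emph{Step 2: $H^2(\mathcal H)=0$.}
Evaluation at eight points of $C$ embeds $V$ in a sum of numerically trivial line
bundles.
Since $\Lambda^3V$ is a direct summand of $\Lambda^2V\otimes V$, the bundle $\cK^J$
embeds in $V^{\otimes3}$, and so also in such a sum.
As $\theta\cdot\theta_\beta>0$, we have $\Hom(\cQ,\cK^J)=0$.
This group is Serre dual to $H^2(\mathcal H)$.

\smallskip\noindent\emph{Step 3: traces at the half-periods.}
Let $\iota$ be the hyperelliptic involution of $C$.
The involution $\iota\times(-1)$ of $C\times J$ lifts to an involution of $\cL$.
So $-1$ lifts to all the bundles in \eqref{eq_class}, compatibly with the Koszul
differentials.

Fix $v\in J[2]$, and let $\lambda_1,\dots,\lambda_6\in\{\pm1\}$ be the eigenvalues of
the lift on the fibres of $\cL$ at the points $(w_i,v)$.
By the holomorphic Lefschetz formula \cite{AB} on $C$, the trace on the fibre of
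$\cR^J_k$ at $v$ is $\frac12\sum\lambda_i^k$.
So the traces on $V$, $\cR^J_2$ and $\cR^J_3$ are $s$, $3$ and $s$, where
$s=\frac12\sum\lambda_i$.
The traces on $\Lambda^2V$ and $\Lambda^3V$ are $(s^2-6)/2$ and $(s^3-16s)/6$.
By \eqref{eq_class}, the trace on the fibre of $\cK^J$ at $v$ is
\[
   \frac{s^3-7s}{3}.
\]
At the six points $v_i=w_i-\infty$ we have $\cL_{v_i}=\cO_C(3K_C+w_i)$, so $s=\pm2$.
At the other ten points $\cL_v=\cO_C(2K_C+w_i+w_j+w_k)$ with $i,j,k$ distinct, so $s=0$.
Thus the trace on $\cK^J$ is $\pm2$ at $v_1,\dots,v_6$, and it is $0$ at the remaining
points of $J[2]$.

\smallskip\noindent\emph{Step 4: the choice of $\cQ$.}
Lift $-1$ to an involution of $\cQ$.
The trace on the fibre of $\mathcal H$ at $v_i$ is $2\epsilon_i$ with
$\epsilon_i=\pm1$.
Let $m$ be the number of negative signs.
By the Lefschetz formula on $J$, the alternating sum of the traces on the cohomology of
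$\mathcal H$ equals
\[
   \tfrac14\sum_i2\epsilon_i=3-m .
\]
This number has the parity of $\chi(\mathcal H)$, so $m$ is even by Step 1.

We may tensor $\cQ$ by a $2$-torsion line bundle, and we may change the sign of the
lift.
These operations multiply the signs by $(-1)^{\alpha(v_i)}$, where $\alpha$ is an
arbitrary affine function on $J[2]\simeq\mathbb F_2^4$.
The six points $v_i$ span $J[2]$ affinely and their sum is zero.
So the vectors $(\alpha(v_i))_i$ are exactly the vectors of even weight in
$\mathbb F_2^6$.
Hence we can arrange $m=0$.

The invariant part of the cohomology of $\mathcal H$ then has Euler characteristic
$(-1+3)/2=1$.
By Step 2 it follows that $H^0(\mathcal H)\neq0$.
\end{proof}

\section{An isotrivial pencil on a simply connected surface}\label{sec_mukai}

Let $X$ be the surface of Theorem~\ref{thm_mukai}, and put $g=t_1^{10}-t_0^{10}$.
The hypersurface $y^2=x^5+g$ is quasi-smooth and misses the two singular points of
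$\PP(1,1,2,5)$.
So it is smooth, with canonical bundle $\cO(1)$ of self-intersection $1$.
Its canonical pencil has a single base point, and blowing this point up gives
$\pi=(t_0:t_1)\colon X\to\PP^1$.
The exceptional curve $\sigma$ is a section of $\pi$, and $K_X=2\sigma+F$.

\begin{lemma}\label{lem_isotrivial}
The map $\pi$ is a genus two pencil, $X$ is simply connected, and $(\ast)$ holds with
$\tau=\mathrm{id}$.
\end{lemma}

\begin{proof}
The fibres are the curves $y^2=x^5+g(t)$, completed by one smooth point on $\sigma$.
They are integral.
Since $\pi$ has a section, the fundamental group of a smooth fibre surjects onto that
of $X$.
We can choose this fibre inside a neighbourhood that retracts onto a singular fibre
$y^2=x^5$.
The singular fibre is homeomorphic to a sphere, so $X$ is simply connected.

In an affine coordinate $t$ on the base, consider the vector field
\[
   \partial=10g\,\partial_t+2g'x\,\partial_x+5g'y\,\partial_y .
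\]
It is tangent to $X$.
It is regular at a general point of $\sigma$, because it multiplies the local equation
$x^2/y$ of $\sigma$ by $-g'$.
So $\partial$ is a section of $T_X(\kappa F)$ for some $\kappa\ge0$.

Let $\Sigma$ be an irreducible curve other than $\sigma$ or a fibre.
If $\partial$ is not tangent to $\Sigma$, then applying it to the local equations of
$\Sigma$ gives a non-zero section of $\cO_\Sigma(\Sigma+\kappa F)$.
Hence $\Sigma^2\ge-\kappa\,\Sigma\cdot F$.
This is the usual tangency inequality for foliations, see \cite[Ch.~2]{Br}.
If $\partial$ is tangent to $\Sigma$, it induces a non-zero derivation of the function
field of $\Sigma$, and this derivation kills $x^5/g$.
So $\Sigma$ lies in a member of the pencil defined by $x^5/g$.
Only finitely many curves lying in members of a pencil have negative
self-intersection.
Enlarging $\kappa$ to account for these curves and for $\sigma$, we obtain $(\ast)$.
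\end{proof}

For $k\in\ZZ/5$ let $\sigma_k$ be the section $x=\zeta^kt_0^2$, $y=t_1^5$.
It is disjoint from $\sigma$.
So $K_X\cdot\sigma_k=1$, and $\sigma_k^2=-3$ by adjunction.
Two different sections $\sigma_k$ meet only over $t_0=0$, with multiplicity $2$.
Hence the classes $\sigma_k-\sigma$ have square $-4$ and pairwise products $1$.
Put
\begin{equation}\label{eq_D}
   L_0=\sigma,\qquad
   D=2(\sigma_1-\sigma)+2(\sigma_{-1}-\sigma)-(\sigma_0-\sigma).
\end{equation}
Then $D\cdot F=0$ and $h=-D^2=36$.

The pencil becomes constant after a base change.
Let $B$ be the smooth plane curve $z^{10}=g(t_0,t_1)$, and let $\rho\colon B\to\PP^1$ be
the projection, which has degree $10$.
The formulas $x=z^2\xi$, $y=z^5\eta$ identify the generic fibres of
$X\times_{\PP^1}B$ and $C\times B$ over $B$.
Under this identification $\sigma$ corresponds to $\{\infty\}\times B$, and $\sigma_k$
corresponds to the graph of $\zeta^k\circ u_0$, where
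\[
   u_0\colon B\to C,\qquad (\xi,\eta)=(t_0^2/z^2,\ t_1^5/z^5).
\]
The function $t_0^2/z^2$ has ten double poles on $B$, while $\xi$ has degree $2$ on $C$.
So $\deg u_0=10$.

Since $2\zeta+2\zeta^{-1}-1=2\beta-3=\beta^{-3}$, the divisor $D$ corresponds to the map
\[
   u=\beta^{-3}\circ u_0\colon B\to J .
\]
Using \eqref{eq_NS} and $\beta^{-5}=5\beta-8$ we find
\begin{equation}\label{eq_degQ}
   \deg u^*\theta_\beta=10\Tr\beta^{-5}=-110 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_mukai}]
Fix $\gamma$ with $18<\gamma<55/3$.
Let $L=L_{a,\gamma}$ be given by \eqref{eq_L} and \eqref{eq_D}.
By Lemma~\ref{lem_isotrivial} and Proposition~\ref{prop_ample}, the divisor $L-F$ is
ample for large $a$.
Moreover $L^2$ tends to infinity with $a$.
Put
\[
   M=K_X+5L=7\sigma+5aD+(5c+1)F,
\]
and let $\cK_2$ be its second Koszul bundle.
By Proposition~\ref{prop_lower_bound} it suffices to show that
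$H^1(\PP^1,\cK_2)\ne0$ for large $a$.

We first compare $\cK_2$ with $\cK^J$.
Choose a surface $Z$ with a birational morphism $\mu\colon Z\to C\times B$ that resolves
the rational map to $X$.
Let $\nu\colon Z\to X$ be the resulting morphism.
The bundles $\nu^*\cO(\sigma)$ and $\mu^*\cO(\{\infty\}\times B)$ agree on the generic
fibre of $Z\to B$.
So do $\nu^*\cO(D)$ and $\mu^*(\mathrm{id}\times u)^*\cP$.
Thus each pair differs by a divisor supported on fibres, which does not depend on $a$.

Put $u_a=5a\cdot u\colon B\to J$.
Then $(\mathrm{id}\times u_a)^*\cP$ is the $5a$-th power of
$(\mathrm{id}\times u)^*\cP$.
Consequently there are a line bundle $\cN$ on $B$ with $\deg\cN=50c+O(a)$ and a map
\[
   \nu^*M\to\mu^*\bigl((\mathrm{id}\times u_a)^*\cL\otimes\cN\bigr)
\]
which is an isomorphism on the generic fibre.
Its powers induce generic isomorphisms $\rho^*\cR_k\to u_a^*\cR^J_k\otimes\cN^k$,
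compatible with multiplication.
Passing to the homology of \eqref{eq_strand}, and then using
Proposition~\ref{prop_quotient}, we obtain maps
\begin{equation}\label{eq_composite}
   \rho^*\cK_2\to u_a^*\cK^J\otimes\cN^3\to u_a^*\cQ\otimes\cN^3 .
\end{equation}
The first of them is a generic isomorphism.

We claim that the second is non-zero for large $a$.
Otherwise $u_a(B)$ lies in the zero locus of $\cK^J\to\cQ$ for infinitely many $a$.
Then a single curve $\Gamma$ equals $u_a(B)$ for infinitely many $a$.
The degrees of these maps $B\to\Gamma$ are unbounded, since $\deg u_a^*\theta$ is.
By the Hurwitz formula $\Gamma$ has geometric genus at most $1$.
But $\Gamma$ is the image of $C$ under an isogeny, so it generates the abelian surface
$J$.
This contradiction proves the claim.

So the composite \eqref{eq_composite} is non-zero.
By \eqref{eq_degQ} its target has degree
\[
   25a^2\cdot(-110)+150c+O(a)=(150\gamma-2750)\,a^2+O(a).
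\]
Write $\cK_2$ as a sum of line bundles $\cO_{\PP^1}(e)$.
At least one of them maps non-trivially, and for that summand
\[
   e\le(15\gamma-275)\,a^2+O(a).
\]
Since $\gamma<55/3$, we have $e\le-2$ for large $a$.
Hence $H^1(\PP^1,\cK_2)\ne0$, and so $K_{1,2}(X,M)\ne0$.
\end{proof}

\section{Limits of the construction}\label{sec_bounds}

Theorem~\ref{thm_rational} shows that the coefficient $p+4$ in Mukai's conjecture cannot
be lowered for any $p$, even on rational surfaces and for $L^2$ large.
The degree count in its proof does not reach $p+4$ itself.
Indeed, take $d=p+4$ and $j=p+1$ in Proposition~\ref{prop_degree}.
Then
\[
   r_j=\frac{j(j+2)(j+7)}6,\qquad n_j=\frac{j(j+1)(j+5)}6,
\]
and therefore
\[
   (j+1)\,r_j-d\,n_j=\binom{j+1}{3}\ge0 .
\]
So for $\gamma>h/2$ and large $a$ the bundle $\cK_{p+1}$ has positive degree.
It can have a negative quotient only if it is unstable.
Proposition~\ref{prop_quotient} provides such a quotient for $p=1$, and we have not found
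one for any other $p$.

In particular, we do not decide whether $K_X+4L$ is always projectively normal, or
whether $K_X+(p+4)L$ always satisfies $N_p$ for $p\ge2$.
Nor do we decide Mukai's conjecture for rational surfaces.

\begin{thebibliography}{ACGH}

\bibitem[AKL]{AKL}
D.~Agostini, A.~K\"uronya, V.~Lozovanu,
\emph{Higher syzygies of surfaces with numerically trivial canonical bundle},
Math. Z. 293 (2019), 1071--1084.

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[AB]{AB}
M.~F.~Atiyah, R.~Bott,
\emph{A Lefschetz fixed point formula for elliptic complexes II},
Ann. of Math. 88 (1968), 451--491.

\bibitem[BaL]{BaL}
P.~Bangere, J.~Lacini,
\emph{Syzygies of adjoint linear series on projective varieties},
Duke Math. J. 174 (2025), 473--499.

\bibitem[BS]{BS}
M.~Beltrametti, A.~J.~Sommese,
\emph{Zero cycles and $k$-th order embeddings of smooth projective surfaces},
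Symposia Mathematica XXXII, Academic Press, 1991, 33--48.

\bibitem[BL]{BL}
C.~Birkenhake, H.~Lange,
\emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Br]{Br}
M.~Brunella,
\emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem[CP]{CP}
F.~Caucci, J.~Park,
\emph{Counterexamples to Mukai's conjecture on syzygies of algebraic varieties},
arXiv:2612.39869.

\bibitem[EL]{EL}
L.~Ein, R.~Lazarsfeld,
\emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary
dimension}, Invent. Math. 111 (1993), 51--67.

\bibitem[GP]{GP}
F.~J.~Gallego, B.~P.~Purnaprajna,
\emph{Some results on rational surfaces and Fano varieties},
J. Reine Angew. Math. 538 (2001), 25--55; arXiv:math/0001107.

\bibitem[Gr]{Gr}
M.~Green,
\emph{Koszul cohomology and the geometry of projective varieties},
J. Differential Geom. 19 (1984), 125--171.

\bibitem[KL]{KL}
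A.~K\"uronya, V.~Lozovanu,
\emph{A Reider-type theorem for higher syzygies on abelian surfaces},
arXiv:1509.08621.

\bibitem[La]{La}
R.~Lazarsfeld,
\emph{A sampling of vector bundle techniques in the study of linear series},
in: Lectures on Riemann surfaces, World Scientific, 1989, 500--559.

\bibitem[Re]{Re}
I.~Reider,
\emph{Vector bundles of rank 2 and linear systems on algebraic surfaces},
Ann. of Math. 127 (1988), 309--316.

\bibitem[Vo]{Vo}
P.~Vojta,
\emph{Mordell's conjecture over function fields},
Invent. Math. 98 (1989), 115--138.

\end{thebibliography}

\end{document}
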